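# A single autoresonance threshold for Bose-Einstein condensates at any ratio of anharmonicity to interaction

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the threshold for capture of a repulsive one-dimensional condensate into resonance with a chirped drive. Two limiting values of the critical driving parameter $P_1$ were known. One is set by the trap anharmonicity $P_2$, and the other by the interaction parameter $\lambda\approx0.1P_3$. We show that for $\lambda\gg1$ the threshold is $P_{1,cr}=0.82\,(1/P_2+1/\lambda)^{1/2}$ at every ratio $P_2/\lambda$. Keeping all levels of the rotating-wave system, we prove that the center of mass obeys the primary resonance equation with nonlinearity $P_2\lambda/(P_2+\lambda)$. We also prove that the transition is all-or-nothing. A captured condensate follows a branch of nonlinear stationary states to finite excitation, while an uncaptured one stays near the ground state.

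## I. INTRODUCTION

A drive whose frequency sweeps slowly through resonance can lock the phase of a nonlinear oscillator and excite it strongly, provided its amplitude exceeds a threshold. This is classical autoresonance (AR) [1,2]. In a strongly anharmonic quantum oscillator, the same drive produces successive two-level transitions, known as ladder climbing (LC) [3,4].

Batalov, Shagalov and Friedland [5] studied both processes for the Gross-Pitaevskii equation

$$
i\hbar\Psi_t+\frac{\hbar^2}{2m}\Psi_{xx}-\Big[m\omega_0^2\Big(\frac{x^2}{2}-\beta\frac{x^4}{4}\Big)+\varepsilon x\cos\varphi+g|\Psi|^2\Big]\Psi=0, \tag{1}
$$

with $\dot\varphi=\omega_0-\alpha t$, $\beta,g>0$ and $\Psi$ normalized to one. With $\ell=(\hbar/m\omega_0)^{1/2}$, their parameters are

$$
P_1=\frac{\varepsilon}{\sqrt{2m\hbar\omega_0\alpha}},\qquad P_2=\frac{3\hbar\beta}{4m\sqrt\alpha},\qquad P_3=\frac{g}{\hbar\ell\sqrt\alpha}.
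$$

We write $\lambda=P_3/(4\sqrt{2\pi})$, which is their $f_1P_3$. Reference [5] found two thresholds:

$$
P_{1,AR}=\frac{0.82}{\sqrt{P_2}}\quad(P_2\ll1),\qquad P_{1,LC}=\frac{0.82}{\sqrt\lambda}\quad(P_2\gg\lambda\gg1). \tag{2}
$$

The first was obtained by following the maximum of the Wigner function. The second comes from a two-level truncation and the threshold of Ref. [6]. The region between them was explored only numerically.

That region cannot be avoided by chirping more slowly, because the ratio

$$
r=P_2/\lambda=3\sqrt{2\pi}\,\hbar^2\beta\ell/(mg)
$$

does not depend on $\alpha$. Here we show that for large $\lambda$ and every $r$,

$$
\boxed{\,P_{1,cr}=0.82\sqrt{\frac1{P_2}+\frac1\lambda}\,},\qquad\text{that is,}\qquad P_{1,cr}^2=P_{1,AR}^2+P_{1,LC}^2. \tag{3}
$$

The constant $0.82$ is the known numerical constant of classical AR. The dependence on $P_2$ and $\lambda$, and the sharpness of the transition, are proved below.

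Several ingredients come from earlier work. Interactions do not affect the center of mass in a harmonic trap [7]. Fennell [8] studied the undriven harmonic rotating-wave system, including its symmetries and its Gaussian extremizers. Coupling of the center of mass to internal modes in anharmonic traps, and frequency shifts caused by mode coupling, were analyzed in Refs. [9–11]. Lyapunov functions are a standard tool for autoresonant ordinary differential equations [12]. An energy with a corrective term also underlies the recent adiabatic theorem of Bachmann and Schraven [13], which concerns gapped ground states and does not cover passage through resonance.

Section II states the results. Sections III and IV carry out the reduction for $r$ bounded below and for $r\to0$, respectively. Section V compares the outcome with Eq. (2), and Sec. VI concludes. The long-time estimates are in the Appendix.

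## II. RESONANT SYSTEM AND CAPTURE THRESHOLD

Our model is the rotating-wave form of Eq. (1) derived in Ref. [5], with no truncation in $n$:

$$
i\frac{dB_n}{d\tau}=\Big[n\tau-\frac{P_2}2n(n+1)\Big]B_n+\frac{P_1}2\big(\sqrt{n+1}B_{n+1}+\sqrt nB_{n-1}\big)+P_3\sum_{k,l}B_kB_l\bar B_{k+l-n}\!\int\!\chi_n\chi_k\chi_l\chi_{k+l-n}\,d\xi. \tag{4}
$$

Here $\tau=\sqrt\alpha\,t$ and $\chi_n$ are the Hermite functions. Let $\hat a$ be the lowering operator. For a normalized state $\psi=\sum\psi_n\chi_n$ define

$$
N=\langle\hat a^\dagger\hat a\rangle,\qquad z=\langle\hat a\rangle,\qquad K=\tfrac12\langle\hat a^{\dagger2}\hat a^2\rangle .
$$

The interaction in Eq. (4) is the part of $\delta(\xi_1-\xi_2)$ that conserves the total level of two particles. It acts only on their relative oscillator, whose lowering operator is $\hat d=(\hat a_1-\hat a_2)/\sqrt2$. It is diagonal in the levels $k$ of that oscillator, with eigenvalues $\chi_k(0)^2/\sqrt2$. These vanish for odd $k$ and equal $c_j/\sqrt{2\pi}$ for $k=2j$, where $c_j=4^{-j}\binom{2j}{j}=1,\frac12,\frac38,\dots$

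Let $\Pi_k$ project on relative level $k$, and put

$$
G(\psi)=\langle\psi\otimes\psi,(1-W)\,\psi\otimes\psi\rangle,\qquad W=\sum_jc_j\Pi_{2j},\qquad 1-W\ge\tfrac12(1-\Pi_0). \tag{5}
$$

Thus $G$ is a nonnegative bounded quartic form. It is invariant under rotations $\psi_n\to e^{in\theta}\psi_n$ and under phase-space displacements.

Set $s=\tau-P_2$ and $\psi_n=\bar B_n$, up to a common time-dependent phase. With a prime denoting $d/ds$, Eq. (4) becomes

$$
i\psi'=\partial E/\partial\bar\psi,\qquad E=E_0-sN-P_1\operatorname{Re}z,\qquad E_0=P_2K+2\lambda G\ge0. \tag{6}
$$

We start from $\psi(s_0)=\chi_0$ at a large negative time $s_0$. Since $W$ is bounded and commutes with the total level, the solution is global and all its moments are finite. This justifies the differentiations below. The symmetries of $G$ give

$$
E'=-N,\qquad N'=P_1\operatorname{Im}z,\qquad iz'=-sz-\frac{P_1}2+P_2\langle\hat a^\dagger\hat a^2\rangle. \tag{7}
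$$

Introduce

$$
\Lambda=\frac{P_2\lambda}{P_2+\lambda},\qquad \mu=\frac{P_1\sqrt\Lambda}{2},\qquad J=\Lambda N,
$$

and let $A(s)$ be the solution of the primary resonance equation

$$
iA'=(|A|^2-s)A-\mu,\qquad A=O(1/|s|)\quad(s\to-\infty). \tag{8}
$$

We say that $\mu$ is *escaping* if $A$ is bounded. We say that $\mu$ is *locking* if $\arg A\to0$ and $|A|^2-s=o(s^{1/4})$ as $s\to+\infty$. These are the two standard behaviors of Eq. (8) [2]. Numerical integration gives escape for $\mu<\mu_c$ and locking for $\mu>\mu_c$, with $\mu_c\approx0.41$ [1,5]. The theorems do not use this numerical fact. It only converts them into Eq. (3).

**Theorem 1.** *Let $\lambda\to\infty$ and $s_0\to-\infty$, and let $\mu$ tend to a positive limit, again called $\mu$. Let $P_2$ vary arbitrarily, subject to a fixed lower bound $P_2\ge p>0$. Then, uniformly on bounded intervals of $s$,*

$$
\sqrt\Lambda\,z\to A,\qquad J\to|A|^2,\qquad \Lambda E_0\to\tfrac12|A|^4 .
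$$

At fixed $r$, an excitation of order one requires times $s$ of order $\Lambda$. To describe it we use the branch $\Phi_I$ of stationary states of the undriven trap that issues from $\chi_0$ in the direction of $\chi_1$. It has $N=I$ and $E_0=\Lambda e(I)$, where $e(I)\simeq I^2/2$ for small $I$.

Call $\bar I$ *regular* if the following hold for $0<I\le\bar I$:

- The branch is smooth and real, and $\psi_0$, $\psi_1$, $z$ and $e''$ are positive.
- $\Phi_I$ is a nondegenerate local minimum of $E_0$ at fixed $N$, modulo global phase and rotation.

The Appendix shows that, for every $r$, all sufficiently small $\bar I$ are regular. It also shows that any $\bar I<1$ is regular when $r$ is large enough.

**Theorem 2.** *Take the limit of Theorem 1 at any fixed $r\in(0,\infty)$.*

*(a) If $\mu$ is escaping, there are constants $c,M>0$ such that, for large $\lambda$, $N(s)\le M/\Lambda$ for all $s\le c\Lambda$.*

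*(b) If $\mu$ is locking and $\bar I$ is regular, then for each $0<I\le\bar I$ the state at time $s=\Lambda e'(I)$ converges to $\Phi_I$, up to a global phase. Moreover $N=I+o(\Lambda^{-3/4})$ at that time.*

We first record bounds that hold for all parameters. Since $E(s_0)=0$ and $E'\le0$, and since $|z|\le\sqrt N$, we have

$$
E_0\le sN+P_1\sqrt N,\qquad J\le4\mu^2/s^2\quad(s<0). \tag{9}
$$

Equation (7) also gives $(\sqrt N)'\le P_1/2$. Hence, for every fixed $T$,

$$
N+E_0\le C_T/\Lambda\qquad(s_0\le s\le T). \tag{10}
$$

Below, $f\lesssim g$ means $f\le Cg$ with $C$ independent of $\lambda$ and $s_0$. We write $f\asymp g$ when both $f\lesssim g$ and $g\lesssim f$ hold.

## III. QUANTUM AND CROSSOVER REGIMES

Assume $r\ge r_0>0$. Then $\Lambda\to\infty$, $\lambda\lesssim\Lambda$ and $P_2\ge\Lambda$, with constants depending on $r_0$ but not on $r$.

While $N\le1/2$, we remove the global phase so that $\psi=(\sqrt{1-\|u\|^2},u_1,u_2,\dots)$. The $u_n$ are canonical coordinates, so $iu'=\partial E/\partial\bar u$. Write $b=(u_n)_{n\ge2}$. Norms in this section are $\ell^2$ norms, and $\|u\|^2\le N$, $\|b\|^2\le K$.

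We expand $G$ in $u$. The operator $1-W$ annihilates the symmetric two-particle states of total level 0 and 1. At total level 2 it equals $1/2$ on $(|20\rangle+|02\rangle)/2-|11\rangle/\sqrt2$ and vanishes on the other symmetric state. Level 2 therefore contributes to $2G$ exactly

$$
\big|\psi_0u_2-u_1^2/\sqrt2\big|^2. \tag{11}
$$

Since $\int\chi_0^2\chi_n^2\,d\xi=c_n/\sqrt{2\pi}$, the quadratic part of $2G$ is $\sum\gamma_n|u_n|^2$ with $\gamma_n=4-8c_n$. This sequence increases, with $\gamma_1=0$ and $\gamma_2=1$. The linear frequencies are thus $\Omega_n-ns$, where $\Omega_n=P_2n(n-1)/2+\lambda\gamma_n$, and

$$
\Delta_k:=\Omega_{k+1}-\Omega_k\ge\Lambda k,\qquad\Delta_1=P_2+\lambda .
$$

By rotation invariance, the quadratic terms of $\partial(2G)/\partial\bar u_1$ have the form $\sum_{k\ge1}d_k\bar u_ku_{k+1}$. The $d_k$ are bounded because $W$ is bounded, and Eq. (11) gives $d_1=-\sqrt2$. At $b=0$ we have $2G=|u_1|^4/2$. Also,

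$$
z=\psi_0u_1+\sum_{k\ge1}\sqrt{k+1}\,\bar u_ku_{k+1},
$$

so the drive contributes $-\frac12P_1\delta_{n1}$ to $iu_n'$, plus a vector of norm $O(P_1\sqrt N)$.

For a sequence $\kappa$, put $S_\kappa=\sum_{k\ge1}\kappa_k\bar u_ku_{k+1}$. Collecting terms gives

$$
iu_1'=-su_1-\frac{P_1}2+\lambda S_d+\lambda|u_1|^2u_1+O(\mathcal R), \tag{12}
$$

$$
\mathcal R=\Lambda\big(N\|b\|+N^2\big)+P_1\sqrt N .
$$

For any bounded constant sequence $\kappa$, the product rule gives

$$
iS_\kappa'=\sum_{k\ge1}\kappa_k(\Delta_k-s)\bar u_ku_{k+1}-\frac{\lambda\kappa_1}{\sqrt2}|u_1|^2u_1+O\big(\mathcal R\sup|\kappa_k|\big). \tag{13}
$$

The displayed cubic term is the only one with no factor from $b$. It comes from the term $-\lambda u_1^2/\sqrt2$ in $iu_2'$, by Eq. (11).

Now choose the bounded sequence $\kappa_k=-\lambda d_k/\Delta_k$ and add Eqs. (12) and (13). The quadratic terms combine into $-sS_\kappa$. The coefficient of $|u_1|^2u_1$ becomes

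$$
\lambda-\frac{\lambda^2}{P_2+\lambda}=\Lambda .
$$

Because $|S_\kappa|\lesssim\sqrt N\|b\|$, the dressed amplitude $Y=\sqrt\Lambda(u_1+S_\kappa)$ satisfies

$$
iY'=(|Y|^2-s)Y-\mu+O(\sqrt\Lambda\,\mathcal R). \tag{14}
$$

This is the origin of Eq. (3). The second level responds to $u_1^2$ with amplitude $u_2\simeq\lambda u_1^2/[\sqrt2(P_2+\lambda)]$, and this response screens the two-level nonlinearity $\lambda$ down to $\Lambda$.

On bounded intervals, Eq. (10) gives $N\lesssim\Lambda^{-1}$ and $\|b\|^2\le K\lesssim\Lambda^{-2}$. The remainder in Eq. (14) is then $O(\Lambda^{-1/2})$. Furthermore, $N-|u_1|^2\le2K$ and $|z-u_1|\lesssim\sqrt{NK}+N^{3/2}$. Hence $\sqrt\Lambda z-Y\to0$ and $J-|Y|^2\to0$.

## IV. SEMICLASSICAL REGIME

Now let $r\to0$ with $P_2\ge p$, so that $P_2/\Lambda=1+r\to1$. Here $P_2$ may remain bounded or diverge. On bounded intervals, Eq. (10) gives

$$
N\lesssim P_2^{-1},\qquad K\lesssim P_2^{-2},\qquad G\lesssim rP_2^{-2}.
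$$

Put $\Theta=\psi\otimes\psi$. Equation (5) and the identity $2\hat d^2=\hat a_1^2-2\hat a_1\hat a_2+\hat a_2^2$ imply

$$
q:=\|(1-\Pi_0)\Theta\|\le\sqrt{2G}\lesssim\frac{\sqrt r}{P_2},\qquad \|\hat d^2\Theta\|\le\sqrt{2K}+N\lesssim\frac1{P_2}.
$$

Only even relative levels $k$ occur in $\Theta$, and for these $k^2\le2k(k-1)$. So $\|\hat d^\dagger\hat d\,\Theta\|\le\sqrt2\|\hat d^2\Theta\|$. The two variances of the state are therefore small:

$$
V:=N-|z|^2=\langle(1-\Pi_0)\Theta,\hat d^\dagger\hat d\,\Theta\rangle\lesssim\sqrt r/P_2^2,
$$

$$
|\langle\hat a^2\rangle-z^2|=|\langle\Theta,\hat d^2\Theta\rangle|\le\sqrt2\,q+q\|\hat d^2\Theta\|\lesssim\sqrt r/P_2 .
$$

In the second line we split the left-hand $\Theta$ into $\Pi_0\Theta$ and the rest.

Next, write

$$
\langle\hat a^\dagger\hat a^2\rangle=|z|^2z+\bar z\big(\langle\hat a^2\rangle-z^2\big)+\langle(\hat a-z)\psi,\hat a^2\psi\rangle .
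$$

The last term is at most $\sqrt{2VK}$ in modulus. By Eq. (7), $Y=\sqrt\Lambda z$ satisfies

$$
iY'=(|Y|^2-s)Y-\mu+O(r^{1/4}),\qquad J-|Y|^2=\Lambda V\to0. \tag{15}
$$

**Proof of Theorem 1.** Every parameter sequence has a subsequence on which either $r\ge r_0>0$ or $r\to0$. By Eq. (14) or Eq. (15), $Y$ is then bounded and equicontinuous on bounded intervals. Every locally uniform limit solves the differential equation (8), and Eq. (9) gives it the bound $|A|\le2\mu/|s|$ for $s<0$.

Such a solution is unique. The difference $f$ of two of them obeys $|f|'\le Cs^{-2}|f|$ for $s\le-1$ and vanishes at $-\infty$, so $f=0$ by Gronwall's inequality. This proves the first two limits.

By Eq. (9) and dominated convergence,

$$
\Lambda E=-\int_{s_0}^sJ\;\to\;-\int_{-\infty}^s|A|^2=\tfrac12|A|^4-s|A|^2-2\mu\operatorname{Re}A .
$$

The last equality is the energy balance of Eq. (8). Adding $sJ+2\mu\operatorname{Re}(\sqrt\Lambda z)$ gives the third limit. ∎

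The estimate of $V$ also explains the narrowing of the semiclassical transition observed in Ref. [5]. Let $|z\rangle$ be the coherent state with mean $z$. Then $1-|\langle z|\psi\rangle|^2\le V\to0$. At fixed $P_2$, the populations at time $T$ therefore converge to a Poisson distribution with mean $|A(T)|^2/P_2$. Chebyshev's inequality gives

$$
\lim_{T\to\infty}\ \lim_{\lambda\to\infty}\sum_{n>T/(2P_2)}|\psi_n(T)|^2=\begin{cases}1,&\mu\text{ locking},\\0,&\mu\text{ escaping}.\end{cases} \tag{16}
$$

Strong interaction thus turns the capture probability into a step at the classical threshold, for every fixed $P_2$ and not only for $P_2\ll1$.

## V. COMPARISON WITH THE LIMITING THRESHOLDS

Setting $\mu=\mu_c$ gives Eq. (3). In physical units,

$$
\varepsilon_{cr}=0.82\sqrt{2m\hbar\omega_0}\;\alpha^{3/4}\Big[\frac{4m}{3\hbar\beta}+\frac{4\sqrt{2\pi}\,\hbar\ell}{g}\Big]^{1/2}.
$$

The true threshold exceeds $P_{1,AR}$ by the factor $\sqrt{1+r}$, and $P_{1,LC}$ by the factor $\sqrt{1+1/r}$. At $r=1$ both earlier formulas are too small by $\sqrt2$, however slow the chirp. The range of the classical formula is $P_2\ll\lambda$, which is much wider than $P_2\ll1$.

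The table evaluates the asymptotic formula (3) at parameter values used in Ref. [5].

| $P_2$ | $P_3$ | $r$ | Eq. (2) | Eq. (3) |
|---|---|---|---|---|
| 0.3 | 100 | 0.03 | 1.50 (AR) | 1.52 |
| 50 | 300 | 1.67 | 0.15 (LC) | 0.19 |
| 30 | 100 | 3.01 | 0.26 (LC) | 0.30 |

The successful control runs of Ref. [5] used $P_1=1.6$ in the first row and $P_1=0.5$ in the third. Both lie above Eq. (3). In the second row, $P_1=0.16$ produces capture in their two-level model but lies below the predicted threshold of the full system.

At intermediate $r$, even the first rung of the ladder is unstable. Expand Eq. (6) about $\psi=\chi_1$ with $P_1=0$. In units of $(2\pi)^{-1/2}$, the integrals of $\chi_1^4$, $\chi_0^2\chi_1^2$, $\chi_1^2\chi_2^2$ and $\chi_0\chi_1^2\chi_2$ are $\frac34$, $\frac12$, $\frac7{16}$ and $\frac{\sqrt2}8$. The pair $(\psi_0,\psi_2)$ decouples at quadratic order, with energy

$$
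(s-\lambda)|\psi_0|^2+(P_2-\tfrac12\lambda-s)|\psi_2|^2-\sqrt2\,\lambda\operatorname{Re}(\psi_0\psi_2).
$$

This pair grows at the rate $\frac12[2\lambda^2-(P_2-\frac32\lambda)^2]^{1/2}$ exactly when

$$
\tfrac32-\sqrt2<r<\tfrac32+\sqrt2 .
$$

Related instability windows were found in Ref. [14]. Theorem 2 holds inside this window too, because it uses the branch $\Phi_I$ and not the individual levels.

## VI. CONCLUSIONS

For strong interaction, the AR and LC thresholds of a condensate are two limits of one law, in which their squares add. The law follows from a rigorous reduction of the full rotating-wave system to the primary resonance equation, uniformly in $P_2\ge p$. At every fixed ratio $r$, locking in the reduced equation leads to excitation of order one, while escape leaves an excitation of order $1/\Lambda$.

The results have the following limits:

- They concern Eq. (4); we do not estimate the error of the rotating-wave approximation.
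- The dichotomy at $\mu_c\approx0.41$ for Eq. (8) is taken from the numerical literature.
- Theorem 2 follows the first regular branch. For large $r$ this covers the first rung up to any population below one, but later rungs are not treated.

## APPENDIX: Long-time behavior of escaping and captured trajectories

Throughout, $r$ is fixed. Constants may depend on $r$, $\mu$ and $\bar I$, but not on $\lambda$ or on the matching time $T$.

### 1. Proof of Theorem 2(a)

Put $M=\sup|A|^2+2$. By Theorem 1 and Eq. (9), for any fixed $T$ and large $\lambda$ we have $J\le M-3/2$ up to time $T$. Consider the subsequent interval on which $J\le M$ and $s\le c\Lambda$, where $c\le1/2$.

On this interval, Eq. (9) gives $\|b\|^2\le E_0/\Lambda\lesssim s/\Lambda^2$. The remainder in Eq. (14) is therefore $O(\sqrt{s/\Lambda})$, which implies $(|Y|^2)'=O(1)$. For large $T$ we also have $s-|Y|^2\ge s/2$.

The imaginary part of Eq. (14) reads

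$$
(s-|Y|^2)\operatorname{Im}Y=-(\operatorname{Re}Y)'+O(\sqrt{s/\Lambda}).
$$

It follows that

$$
\operatorname{Im}Y=-\Big(\frac{\operatorname{Re}Y}{s-|Y|^2}\Big)'+O\big(s^{-2}+(s\Lambda)^{-1/2}\big). \tag{A1}
$$

Next, $z=Y/\sqrt\Lambda+S_\eta+O(N^{3/2})$, where $\eta_k=\sqrt{k+1}-\kappa_k$. Set $\sigma_k=\eta_k/(\Delta_k-s)$. Since $\Delta_k-s\ge\Lambda k/2$, we have $|\sigma_k|\lesssim\Lambda^{-1}$ and $|\sigma_k'|\lesssim\Lambda^{-2}$. Equation (13), with the extra term from $\sigma'$, gives

$$
S_\eta=iS_\sigma'+O(\Lambda^{-3/2}),\qquad S_\sigma=O(\Lambda^{-2}).
$$

Thus Eq. (7) becomes

$$
J'=2\mu\operatorname{Im}Y+2\mu\sqrt\Lambda\,(\operatorname{Re}S_\sigma)'+O(\Lambda^{-1}).
$$

Integrating and using Eq. (A1),

$$
|J(s)-J(T)|\lesssim T^{-1}+\sqrt c+\Lambda^{-3/2}.
$$

Choose $T$ large and $c$ small, so that this difference is below one. Then $J$ cannot reach $M$ before $s=c\Lambda$. ∎

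### 2. The stationary branch

Where $\psi_0u_1\ne0$, use the coordinates

$$
I=N,\qquad\theta=\arg u_1,\qquad w_n=u_ne^{-in\theta}\quad(n\ge2).
$$

They are canonical, because $\operatorname{Im}\sum\bar u_ndu_n=I\,d\theta+\operatorname{Im}\sum\bar w_ndw_n$. Hence $\theta'=-\partial_IE$ and $iw'=\partial E/\partial\bar w$. From now on, the norm of $w$ is $K(w)^{1/2}$.

Write $\rho=\sqrt I$ and $w=Iv$. Then

$$
E_0/\Lambda=(1+r)K+2(1+1/r)G=I^2h(\rho,v).
$$

The vector $(1-W)^{1/2}\psi\otimes\psi$ is smooth in $(\rho,v)$ and vanishes to second order at $\rho=0$. So $h$ is smooth up to $\rho=0$, uniformly on bounded sets of $v$. The expansion of Sec. III gives

$$
h(0,v)=(1+r)K(v)+\Big(1+\frac1r\Big)\Big[\Big|v_2-\frac1{\sqrt2}\Big|^2+\sum_{n\ge3}\gamma_n|v_n|^2\Big].
$$

This quadratic function is coercive. Its minimum is $1/2$, attained at $v_2=1/[\sqrt2(1+r)]$ with all other $v_n=0$.

The implicit function theorem continues the minimizer to a smooth family $v_*(\rho)$, which is real by conjugation symmetry. This defines $\Phi_I$ through $w_*(I)=Iv_*$ and $\theta=0$, with $e(I)=I^2h(\rho,v_*)$. In particular $e''=1+O(\rho)$. Also $ze^{-i\theta}=\rho+\rho^3\times(\text{a smooth function of }\rho,v)$. All small $\bar I$ are therefore regular.

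For large $r$, write $h/(1+r)=K(v)+(2/r)G/\rho^4$. Apply the implicit function theorem at $1/r=0$, uniformly for $\rho^2\le\bar I<1$. It gives $v_*=O(1/r)$, together with its $\rho$-derivatives, and a coercive Hessian. Since $2G=\rho^4/2$ at $v=0$, we obtain $e''=1+O(1/r)$ and $z/\rho=\sqrt{1-I}+O(1/r)$. So $\bar I$ is regular for large $r$.

Now fix a regular $\bar I$, and put $y=w-w_*(I)$ and $\zeta(I)=z(\Phi_I)$. Define $\delta$ and $R$ by

$$
E_0=\Lambda[e(I)+\delta(I,y)],\qquad z=e^{i\theta}[\zeta(I)+R(I,y)].
$$

Subscripts $I$ denote derivatives at fixed $y$. For $I$ up to slightly beyond $\bar I$, and $\|y\|/I$ small,

$$
\begin{gathered}
\delta\asymp\|y\|^2,\quad|\delta_I|\lesssim\|y\|^2/\rho,\quad|R|\lesssim\rho\|y\|,\quad|R_I|\lesssim\|y\|/\rho,\\
e''\asymp1,\quad|e'''|\lesssim1/\rho,\quad\zeta\asymp\rho,\quad|\zeta_I|\lesssim1/\rho,\quad|\zeta_{II}|\lesssim1/\rho^3,\\
\|w_{*I}\|\lesssim1,\quad\|w_{*II}\|\lesssim1/\rho .
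\end{gathered} \tag{A2}
$$

Away from $I=0$, these follow from regularity and compactness. Near $I=0$, they follow by differentiating the scaled expressions above, using $\partial_I=(2\rho)^{-1}\partial_\rho$.

The bound on $\delta_I$ needs one more observation. By Taylor's formula, $\delta=Q(\rho,y/I)[y,y]$ for a smooth family $Q$ of quadratic forms. Because $h(0,\cdot)$ is quadratic, the derivative of $Q$ in its second argument is $O(\rho)$. Hence $|\delta_I|\lesssim\|y\|^2/\rho+\rho\|y\|^3/I^2\lesssim\|y\|^2/\rho$.

### 3. Proof of Theorem 2(b)

For $T\le s\le\Lambda e'(\bar I)$, define $I_*(s)$ by $\Lambda e'(I_*)=s$. Put

$$
J_*=\Lambda I_*\asymp s,\qquad D=J_*'=1/e''(I_*),\qquad Z=\Lambda P_1\zeta(I_*)\asymp\sqrt s,
$$

and

$$
\Xi=\Lambda^2\big[e(I)-e(I_*)-e'(I_*)(I-I_*)+\delta\big]\asymp(J-J_*)^2+\Lambda^2\|y\|^2 .
$$

We work as long as $\Xi\le Z$ and $|\theta|\le1$. Then $|J-J_*|+\Lambda\|y\|\lesssim s^{1/4}$. For large $T$, this keeps the solution strictly inside the domain of Eq. (A2), with $\rho\asymp\sqrt{s/\Lambda}$.

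*Relative energy.* Let $\mathcal U=\Lambda[E-\Lambda e(I_*)+sI_*]+Z$. Equations (7) and (A2) give

$$
\mathcal U'=-(J-J_*)+Z',\qquad \mathcal U=\Xi+Z(1-\cos\theta)+O(s^{-1/4}). \tag{A3}
$$

*Corrected phase.* Let $\vartheta=\theta+2\langle w_{*I},\operatorname{Im}y\rangle$, with the $\ell^2$ pairing. Hamilton's equations give exactly

$$
\vartheta'=-\partial_IE\big|_{y,\theta}+2\langle w_{*II},\operatorname{Im}y\rangle I'.
$$

The correction converts the derivative at fixed $w$ into the derivative at fixed $y$, which removes the large term linear in $y$. Since $|I'|\le P_1\rho$,

$$
\vartheta'=s-\Lambda e'(I)-\Lambda\delta_I+P_1\zeta_I(I)\cos\theta+O(P_1\|y\|/\rho).
$$

We now expand about $I_*$, using Eq. (A2):

- The term $\Lambda\delta_I$ and the Taylor remainder of $\Lambda e'$ are $O(\Xi/\sqrt{s\Lambda})$.
- The terms $P_1[\zeta_I(I)-\zeta_I(I_*)]$ and $P_1\|y\|/\rho$ are $O(s^{-5/4})$, since $s\lesssim\Lambda$.

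As $Z'=P_1\zeta_I(I_*)D$, we obtain

$$
D\vartheta'=-(J-J_*)+Z'\cos\theta+O\big(\Xi/\sqrt{s\Lambda}+s^{-5/4}\big). \tag{A4}
$$

*Lyapunov function.* Put $L=(\mathcal U-D\vartheta)/Z$. By Eq. (A3),

$$
L=1-\cos\theta+\Xi/Z+O(s^{-1/2}). \tag{A5}
$$

The terms $J-J_*$ in Eqs. (A3) and (A4) cancel in $L'$. Both $D'$ and $Z'/Z$ are $O(1/s)$, so

$$
L'=-\frac{Z'}{Z}\frac{\Xi}{Z}+O\Big(\frac{\Xi}{Z\sqrt{s\Lambda}}+s^{-3/2}\Big).
$$

For small $I_*$ we have $Z'>0$, and otherwise $|Z'/Z|\lesssim1/\Lambda$. Together with Eq. (A5), this yields

$$
L'\le C(s\Lambda)^{-1/2}L+Cs^{-3/2}.
$$

The integral of $(s\Lambda)^{-1/2}$ over the whole interval is at most $2\sqrt{e'(\bar I)}$. Gronwall's inequality therefore gives

$$
1-\cos\theta+\Xi/Z\lesssim|L(T)|+T^{-1/2}. \tag{A6}
$$

*Matching.* Fix a large $T$ and let $\lambda\to\infty$. Theorem 1 gives $J(T)\to|A(T)|^2$, $\theta(T)\to\arg A(T)$ and $h(\rho,v)=\Lambda E_0/J^2\to1/2$.

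Since $K(v)\le h$, the vector $v$ stays bounded, so $h(0,v)\to1/2$ as well. Coercivity then gives $v\to v_*(0)$, and hence $\Lambda\|y(T)\|\to0$. Consequently,

$$
\limsup_{\lambda\to\infty}|L(T)|\le1-\cos\arg A(T)+\frac{(|A(T)|^2-T)^2}{4\mu\sqrt T}+CT^{-1/2}.
$$

For a locking $\mu$, the right-hand side tends to zero as $T\to\infty$. So, for large $T$ and then large $\lambda$, the conditions $\Xi\le Z$ and $|\theta|\le1$ hold at time $T$, and Eq. (A6) strictly improves them. They therefore persist up to $s=\Lambda e'(\bar I)$.

Since $T$ can be taken arbitrarily large, at any time $s=\Lambda e'(I)$ with fixed $0<I\le\bar I$ we get $\theta\to0$ and $|N-I|+\|y\|=o(\Lambda^{-3/4})$. ∎
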